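\documentclass[leqno,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{convention}[equation]{Convention}

\newcommand{\R}{\mathbf{R}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ua}{{\underline a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\jy}{\langle y\rangle}
\newcommand{\Tor}{\mathrm{Tor}}

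\title{$G_2$--instantons from Fueter sections by $L^2$ methods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Walpuski's theorem that an unobstructed Fueter section over an associative submanifold arises from a bubbling family of $G_2$--instantons. The linear analysis is reduced to a Weitzenb\"ock formula and Hardy's inequality. The instanton and the parameter of the $G_2$--structure are then found together by a single contraction.
\end{abstract}

\section{Introduction}

Let $Y$ be a compact $7$--manifold with a torsion-free $G_2$--structure $\phi$, and let $G$ be a compact Lie group. A connection $A$ on a $G$--bundle over $Y$ is a \emph{$G_2$--instanton} if
\begin{equation}\label{Eq_Instanton}
*_\phi(F_A\wedge\phi)=-F_A .
\end{equation}
Donaldson and Thomas \cite{DT} proposed to obtain invariants by counting solutions of \eqref{Eq_Instanton}. One obstacle is that curvature can concentrate along an associative submanifold $P$, with ASD instantons bubbling off in the normal directions \cite{Tian}. Donaldson and Segal \cite{DS}, see also Haydys \cite{Hay}, explained that these bubbles should form a Fueter section of a bundle of instanton moduli spaces over $P$. Walpuski \cite{Wal} showed that such a section does come from a family of $G_2$--instantons, under transversality hypotheses which we recall in Sections \ref{Sec_G2} and \ref{Sec_Fueter}. The purpose of this article is to give a simpler proof of his result.

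\begin{theorem}[Walpuski]\label{Thm_A}
Let $(\phi_t)_{t\in(-T,T)}$ be a smooth family of torsion-free $G_2$--structures on a compact $7$--manifold $Y$. Assume that:
\begin{itemize}
\item $B$ is an acyclic $G_2$--instanton on a $G$--bundle $E_0$ over $(Y,\phi_0)$;
\item $P$ is an unobstructed closed associative submanifold of $(Y,\phi_0)$;
\item $\fI$ is a Fueter section of an instanton moduli bundle $\fM\to P$ associated with $E_0|_P$, and is unobstructed with respect to $(\phi_t)$.
\end{itemize}
Then there exist $\Lambda>0$, a $G$--bundle $E$, connections $(A_\lambda)_{\lambda\in(0,\Lambda]}$ on $E$, and a continuous function $t\colon[0,\Lambda]\to(-T,T)$ with $t(0)=0$, having the following properties.
\begin{itemize}
\item Each $A_\lambda$ is a $G_2$--instanton over $(Y,\phi_{t(\lambda)})$.
\item As $\lambda\to0$, $A_\lambda$ converges to $B$ on $Y\setminus P$, and $\fI(x)$ bubbles off transversely at every $x\in P$.
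\end{itemize}
\end{theorem}

Convergence means convergence in $C^\infty_{\rm loc}$ up to bundle isomorphisms. Bubbling at $x$ means that, for suitable points $x_\lambda\to x$, the blow-ups of $A_\lambda$ at $x_\lambda$ at scale $\lambda$ converge to the pullback of $\fI(x)$ to $T_xP\oplus N_xP$. The proof also shows that $t$ is smooth on $(0,\Lambda]$ and that $|t(\lambda)|\le c\lambda|\log\lambda|^{1/2}$.

The proof in \cite{Wal} uses a two-parameter family of weighted H\"older norms. Its main linear estimate is obtained by contradiction, from a blow-up analysis at several scales and a Liouville theorem on $\R^7$, and is followed by estimates for the blocks of the linearisation. The equation is solved for each $t$ modulo an obstruction, and all estimates are differentiated in $t$ in order to remove the obstruction afterwards. The same norms are used by Platt \cite{Pla}, and there is a related construction of $\mathrm{Spin}(7)$--instantons \cite{Wal7}.

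We keep Walpuski's approximate solution and replace the analysis, using three observations.
\begin{enumerate}
\item Any Riemannian metric can be used to fix the gauge. We take one which is \emph{equal} to the model metric near $P$ and independent of $t$.
\item The linearisation can be inverted directly in $L^2$. Near $P$ this is done by one Weitzenb\"ock formula. Away from $P$ it is done by Hardy's inequality in codimension four. Since $P$ has dimension three, the one derivative along $P$ which the Weitzenb\"ock formula controls is enough to pass to pointwise bounds.
\item In the plain $L^2$ norm the error has size about $\lambda^2$ and the quadratic term has norm $\lambda^{-2}$, which is just not good enough. However, the worst quadratic terms take values in a subbundle $S^+$ which is pointwise orthogonal to the deformations of the bubbles. Discounting $S^+$ by a factor $\lambda^{1/6}$ leaves enough room to treat $t$ as one more unknown. The linear theory is therefore needed only at $t=0$.
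\end{enumerate}

\begin{remark}
We use no result of \cite{Wal}, but Lemma \ref{Lem_Psi}, the decay rates, the pregluing estimate and the bidegree cancellation in the quadratic term all have counterparts there. Proposition \ref{Prop_DSH} is the construction of Donaldson--Segal and Haydys. Splitting a Dirac operator into horizontal and vertical parts is a standard device in adiabatic limits and localisation \cite{BC,Mar}, as is giving different weights to the components of a connection \cite{DoS}. The positivity on $S^+$ is the one exploited by Taubes \cite{Tau82}. Combining a global $L^2$ estimate with $L^p$ estimates on small balls is an idea from Joyce's existence theorem \cite[Chapter 11]{Joy}.
\end{remark}

\section{Review of $G_2$--geometry}\label{Sec_G2}

\subsection{Gauge theory}

Put $\psi:=*_\phi\phi$. This is a parallel $4$--form, and \eqref{Eq_Instanton} is equivalent to $\psi\wedge F_A=0$. A $G_2$--instanton $A$ on $E$ is \emph{acyclic} if the elliptic complex
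\begin{equation}\label{Eq_Complex}
\Omega^0(\fg_E)\xrightarrow{\rd_A}\Omega^1(\fg_E)\xrightarrow{\psi\wedge\rd_A}\Omega^6(\fg_E)\xrightarrow{\rd_A}\Omega^7(\fg_E)
\end{equation}
is exact. Let $g$ be \emph{any} metric on $Y$, with Hodge operator $*$. Set $S:=\R\oplus T^*Y$ and define, for sections $\ua=(\xi,a)$ of $S\otimes\fg_E$,
\begin{equation}\label{Eq_L}
L_A\ua:=\bigl(\rd_A^*a,\ \rd_A\xi+*(\psi\wedge\rd_Aa)\bigr).
\end{equation}

\begin{lemma}\label{Lem_Gauge}
The operator $L_A$ is elliptic and formally self-adjoint, and it is invertible if $A$ is an acyclic $G_2$--instanton. Any connection $A$ with $*(\psi\wedge F_A)+\rd_A\xi=0$ for some $\xi$ is a $G_2$--instanton.
\end{lemma}

\begin{proof}
The symbol of $L_A$ is obtained by folding the exact symbol sequence of \eqref{Eq_Complex}, and self-adjointness follows from $\rd\psi=0$. If $A$ is a $G_2$--instanton, then $\ker L_A$ consists of the harmonic elements of \eqref{Eq_Complex} in degrees $0$ and $1$. For the last claim, apply $\rd_A^*$ and the Bianchi identity to get $\rd_A^*\rd_A\xi=0$, hence $\rd_A\xi=0$.
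\end{proof}

We need some linear algebra on $\R^3\oplus\R^4$, with coordinates $(x,y)$, the Euclidean metric and
\[
\psi=\rd y^{1234}-\rd x^{23}\wedge\omega_1-\rd x^{31}\wedge\omega_2-\rd x^{12}\wedge\omega_3 .
\]
Here $(\omega_i)$ is the standard basis of $\Lambda^+(\R^4)^*$. The symbol
\[
\gamma(\theta)(\xi,a):=\bigl(-\langle\theta,a\rangle,\ \xi\theta+*(\psi\wedge\theta\wedge a)\bigr)
\]
is octonion multiplication, so it is skew-adjoint and $\gamma(\theta)^2=-|\theta|^2$. Split
\[
S=S^+\oplus S^-,\qquad S^+:=\R\oplus(\R^3)^*,\qquad S^-:=(\R^4)^*,
\]
and write $\ua=\ua^++\ua^-$. The $\gamma(\rd x^i)$ preserve $S^\pm$ and the $\gamma(\rd y^\mu)$ interchange them. Indeed, $S^\pm$ are chiral Clifford modules for $\R^4$, and \emph{anti-self-dual forms act trivially on $S^+$}.

A form has type $(p,q)$ if it has degree $p$ in $\rd x$ and degree $q$ in $\rd y$. Write $\zeta^{\rm odd}$ for the part of $\zeta$ with $q$ odd. If $\zeta$ is a $4$--form and $\omega$ is a $2$--form, then $(*(\zeta\wedge\omega))^-$ only sees the $(3,3)$--part of $\zeta\wedge\omega$. Therefore
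\begin{equation}\label{Eq_Parity}
|(*(\zeta\wedge\omega))^-|\le c\bigl(|\zeta|\,|\omega^{1,1}|+|\zeta^{\rm odd}|\,|\omega|\bigr).
\end{equation}

\subsection{Associative submanifolds}\label{Sec_Assoc}

An oriented $3$--dimensional submanifold $P$ is \emph{associative} if $\phi|_P$ is its volume form. Let $\pi\colon N\to P$ be its normal bundle and $r$ the norm on $N$. At each point of $P$ the splitting $TY=TP\oplus N$ is isomorphic to the model above. The deformations of $P$ are governed by a Dirac operator on $N$ \cite{McL}, and $P$ is \emph{unobstructed} if this operator is surjective.

The normal connection identifies the tangent bundle of the total space $N$ with $\pi^*(TP\oplus N)$. This gives $N$ a metric, a $4$--form $\psi^0$, a decomposition of forms into types, and bundles $S^\pm$. Let $\nabla$ be the pullback of the direct sum connection on $TP\oplus N$. Its curvature is pulled back from $P$. Its torsion $\Tor$ is a vertical vector valued $(2,0)$--form of size $O(r)$. Moreover, $\nabla\psi^0=0$: the second fundamental form changes the parity of $q$, so this is the even part of the statement that $\psi$ is parallel along $P$.

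Let $(e_i)$ and $(e_\mu)$ be horizontal and vertical orthonormal frames. Coupling $\nabla$ to a connection $I$ on a $G$--bundle over $N$ gives formally self-adjoint operators
\[
D_H:=\sum_i\gamma(e^i)\nabla_{e_i}\qquad\text{and}\qquad D_V:=\sum_\mu\gamma(e^\mu)\nabla_{e_\mu}.
\]
Their sum differs from the operator \eqref{Eq_L} formed with $I$ and $\psi^0$ only by torsion terms, which are algebraic and of size $O(r)$. We write $\nabla_H$ and $\nabla_V$ for the horizontal and vertical parts of $\nabla$.

\begin{lemma}\label{Lem_Psi}
In the coordinates given by the normal exponential map, $\psi=\psi^0+\psi^1+O(r^2)$, where $\psi^1=O(r)$ takes values in $\Lambda^2T^*P\otimes\Lambda^+N^*$.
\end{lemma}

\begin{proof}
Let $W_y\in\mathrm{End}(TP)$ be the shape operator in the direction $y$. By the Jacobi equation, $\rd\exp_y$ followed by parallel transport back to $P$ is $(1-W_y)\oplus1+O(r^2)$. Since $\psi$ is parallel, $\exp^*\psi$ is the pullback of $\psi^0$ by this map. The map $(1-W_y)\oplus 1$ changes only the horizontal factors of $\psi^0$.
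\end{proof}

\section{ASD instantons over $\R^4$}

Let $M$ be the moduli space of ASD instantons on a fixed $G$--bundle over $S^4=\R^4\cup\{\infty\}$, framed at $\infty$. For an instanton $I$, let $D_I=\sum_\mu\gamma(\rd y^\mu)\nabla_\mu$ act on $S\otimes\fg_E$ over $\R^4$. On $S^-$ this is $\rd_I^*\oplus\rd_I^+$, up to normalisation. Let $K_I$ be the space of $L^2$ sections of $S^-\otimes\fg_E$ in its kernel, and let $\Pi_I$ be the $L^2$--projection onto $K_I$.

We use the standard description of $M$ \cite{Tau83,DK,Mac}. It is a smooth manifold. Every $a\in\Omega^1(S^4,\fg_E)$ with $\rd_I^+a=0$ can be written uniquely over $\R^4$ as
\begin{equation}\label{Eq_Tangent}
a=\kappa+\rd_I\xi\qquad\text{with $\kappa\in K_I$ and $\xi\to0$ at infinity},
\end{equation}
and $a\mapsto\kappa$ identifies $T_{[I]}M$ with $K_I$. The $\gamma(\rd x^i)$ preserve $K_I$ and define the hyperk\"ahler structure.

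Put $\jy:=(1+|y|^2)^{1/2}$. The Weitzenb\"ock formula $D_I^2=\nabla^*\nabla+\gamma(F_I)$, the bound $|F_I|\le c\jy^{-4}$ and Hardy's inequality give, for compactly supported $u$,
\begin{equation}\label{Eq_W4}
\|u/|y|\|\le\|\nabla u\|\le\|D_Iu\|+c\|\jy^{-2}u\|
\qquad\text{and}\qquad
\|\nabla u^+\|=\|D_Iu^+\|\le\|D_Iu\|.
\end{equation}
Throughout, $\|\cdot\|$ is the $L^2$ norm.

We say that a function on $\{|y|\ge1\}$, possibly depending on parameters, has \emph{order $m$} if it and all its derivatives in the parameters satisfy $|\partial_y^kf|\le c_k|y|^{m-k}$, locally uniformly in the parameters. For instance, smooth functions on $S^4$ have order $0$.

\begin{prop}\label{Prop_Decay}
If $D_Iu=0$ and $u/\jy\in L^2$, then $u\in K_I$. For a smooth family of instantons the spaces $K_I$ form a vector bundle. Its smooth sections have order $-3$ in any trivialisation which is smooth at $\infty$.
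\end{prop}

\begin{proof}
$D_I$ is a Dirac operator coupled to copies of $\fg_E$. By conformal invariance, $\jy^3u$ is a harmonic spinor for the round metric $\jy^{-4}|\rd y|^2$ on $S^4\setminus\{\infty\}$, and its $L^2$ norm is $\|u/\jy\|$. There are functions equal to $1$ near $\infty$ with arbitrarily small support and $W^{1,2}$ norm. Hence $\jy^3u$ is harmonic on $S^4$ in the sense of distributions, and so is smooth. Thus $u$ has order $-3$, and the second part of \eqref{Eq_W4} forces $u^+=0$. This identifies $K_I$ with the kernel of an elliptic operator on $S^4$. These kernels have constant dimension $\dim M$, so they vary smoothly.
\end{proof}

The next estimate is a simple instance of the theory of \cite{LM}. We prove it directly.

\begin{prop}\label{Prop_Fibre}
For compactly supported $u$, and with $c$ locally uniform in $I$,
\[
\|\jy^{-5/6}(u-\Pi_Iu)\|\le c\,\|\jy^{1/6}D_Iu\| .
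\]
\end{prop}

\begin{proof}
Put $w:=\jy^{1/6}$, and complete the compactly supported sections in the norm $\|u\|_W:=\|w\nabla u\|+\|wu/\jy\|$. Since $|\rd w|\le\frac16w/\jy$, applying \eqref{Eq_W4} to $wu$ gives
\[
\|wu/\jy\|\le\|\nabla(wu)\|\le\|wD_Iu\|+\tfrac16\|wu/\jy\|+c\|wu/\jy^2\|.
\]
Hence $\|u\|_W\le c(\|wD_Iu\|+\|wu/\jy^2\|)$. The last term is compact on $W$ by Rellich's theorem, so $D_I\colon W\to w^{-1}L^2$ has closed range. By Proposition \ref{Prop_Decay} its kernel is $K_I$, and $\Pi_I$ is bounded on $W$ because $\jy^{5/6-3}\in L^2$. Therefore $\|u-\Pi_Iu\|_W\le c\|wD_Iu\|$. Both $D_I$ and $\Pi_I$ are norm-continuous in $I$, so $c$ is locally uniform.
\end{proof}

\section{Fueter sections}\label{Sec_Fueter}

The \emph{instanton moduli bundle} is $\fM:=(\mathrm{Fr}(N)\times_P E_0|_P)\times_{\mathrm{SO}(4)\times G}M$. It inherits a connection from $N$ and $B|_P$. For $\fI\in\Gamma(\fM)$, let $K\to P$ be the pullback of the vertical tangent bundle. Its fibre at $x$ is the space $K_{\fI(x)}$ of $1$--forms on $N_x$, and we write $\Pi$ for the fibrewise projection onto $K$. The section $\fI$ is a \emph{Fueter section} if
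\[
\fF\fI:=\sum_i\gamma(e^i)\nabla_i\fI\in\Gamma(K)
\]
vanishes. (The opposite sign convention for $\gamma$ changes nothing below.) In that case we denote the linearisation of $\fF$ at $\fI$ by $\fD\colon\Gamma(K)\to\Gamma(K)$.

\begin{prop}[\cite{DS,Hay}]\label{Prop_DSH}
For every $\fI\in\Gamma(\fM)$ there are a $G$--bundle over $N$, identified with $\pi^*(E_0|_P)$ on $\{r\ge1\}$, and a connection $I$ on it, such that:
\begin{enumerate}
\item $I|_{N_x}$ represents $\fI(x)$, and $F_I^{1,1}=\sum_i e^i\wedge\nabla_i\fI$. In particular, $F_I^{0,2}$ is anti-self-dual and $*(\psi^0\wedge F_I^{1,1})=\fF\fI$.
\item The $(p,q)$--components of $i:=I-\pi^*(B|_P)$ and of $F_I-\pi^*F_{B|_P}$ have order $-2-q$.
\end{enumerate}
\end{prop}

\begin{proof}
Framed instantons have no automorphisms, so local representatives of $\fI$ patch together. The result is a bundle with fibrewise connection over the $S^4$--bundle compactifying $N$, whose restriction to the section at infinity is $E_0|_P$. Extend the fibrewise connection to a connection $I'$ which restricts to $B|_P$ at infinity. For a horizontal lift $X$, the $1$--form $F_{I'}(X,\cdot)$ on a fibre represents $\nabla_X\fI$. By \eqref{Eq_Tangent} it equals $\nabla_X\fI+\rd_{I'}\alpha(X)$, for a unique $(1,0)$--form $\alpha$ tending to zero at infinity. Then $I:=I'+\alpha$ satisfies (1).

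Identify the bundle with $\pi^*(E_0|_P)$ by parallel transport from infinity along rays. On each fibre, $i^{0,1}$ is a $1$--form which is smooth and zero at $\infty\in S^4$, so it has order $-3$. Next, $i(X)\to0$ at infinity and $\partial_r(i(X))=F_I(\partial_r,X)$. Thus
\[
i(X)|_y=\int_1^\infty(\nabla_X\fI)|_{\tau y}(y)\,\rd\tau .
\]
By Proposition \ref{Prop_Decay} this has order $-2$. The formula also shows that $\alpha$ is smooth away from the zero section, hence everywhere, as its vertical derivative is smooth. Finally, the property that each $(p,q)$--component has order $-2-q$ is preserved by $\rd$ and by products. This gives the claim about $F_I$.
\end{proof}

Apart from the formula involving $\psi^0$, this construction makes sense over any base manifold. In particular, it can be carried out in families.

\begin{prop}\label{Prop_Lin}
If $\fI$ is a Fueter section, then $\fD=\Pi D_H$ on $\Gamma(K)$. In particular, $\fD$ is a self-adjoint Dirac operator.
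\end{prop}

\begin{proof}
Take a variation $(\fI_\tau)$ of $\fI$ with derivative $s\in\Gamma(K)$, and apply Proposition \ref{Prop_DSH} over $P\times\R$. The Bianchi identity shows that $\nabla_\tau(\nabla_i\fI_\tau)-\nabla_{e_i}s$ is minus the vertical derivative of $F_I(\partial_\tau,e_i)$. The latter function has order $-2$, so its vertical derivative is $L^2$--orthogonal to $K$. Now multiply by $\gamma(e^i)$, which commutes with $\Pi$, and sum over $i$.
\end{proof}

Dilation of instantons defines a nowhere vanishing section $v\in\Gamma(K)$ with $\fD v=0$. Suppose that $B$ is acyclic, $P$ is unobstructed and $\ker\fD=\R v$. For small $t$, the implicit function theorem deforms $B$ to $G_2$--instantons $B_t$ and $P$ to associative submanifolds $P_t$ in $(Y,\phi_t)$. It also deforms $\fI$ to sections $\fI_t$ of the corresponding bundles $\fM_t$ satisfying
\begin{equation}\label{Eq_Mu}
\fF_t\fI_t+\mu(t)v_t=0 .
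\end{equation}
Here $v_t$ is the generator of dilations along $\fI_t$, and $\mu$ is a smooth function with $\mu(0)=0$.

\begin{definition}[\cite{Wal}]
The Fueter section $\fI$ is \emph{unobstructed with respect to $(\phi_t)$} if $\ker\fD=\R v$ and $\mu'(0)\ne0$.
\end{definition}

\section{Pregluing construction}

From now on the hypotheses of Theorem \ref{Thm_A} are in force. We first arrange that all the data live on fixed spaces.

Choose a smooth family of isometries $N\to NP_t$ covering diffeomorphisms $P\to P_t$. By isotopy extension there are diffeomorphisms $f_t$ of $Y$, with $f_0=\mathrm{id}$, which intertwine the normal exponential maps on a fixed tube $U=\{r\le3\sigma\}$. Pull everything back by $f_t$. Then $P_t=P$, and the identification of $U$ with a disc bundle in $N$ is independent of $t$. The normal connection and the metric on $P$ still depend on $t$.

After a family of gauge transformations, radial parallel transport with respect to each $B_t$ gives the same identification $E_0|_U=\pi^*(E_0|_P)$. Then $B_t=\pi^*(B_t|_P)+b_t$, with $b_t$ vanishing along $P$. Proposition \ref{Prop_DSH} gives a smooth family of connections $I_t$, equal to $\pi^*(B_t|_P)+i_t$ on $\{r\ge1\}$. We regard them as connections on one bundle, using parallel transport in $t$ for a connection which is trivial in the $t$--direction on $\{r\ge1\}$.

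Fix a metric $g$ on $Y$ which agrees on $U$ with the metric of Section \ref{Sec_Assoc} for $t=0$. All norms, adjoints and the operator $*$ refer to $g$. Extend $r$ to $Y$ as the distance to $P$, and put
\[
\rho:=(\lambda^2+r^2)^{1/2}.
\]

\begin{convention}
The parameters $|t|\le T'$ and $0<\lambda\le\Lambda$ are small. We write $x\lesssim y$ if $x\le cy$ with $c$ independent of $t$ and $\lambda$. For a tensor $\Theta$ depending on $t$, the notation $\Theta=O(h)$ means that $|\partial_t^k\Theta|\lesssim h$ for $k=0,1,2$. Lemma \ref{Lem_Psi} holds in this sense by Taylor's theorem. Unless stated otherwise, types and the superscripts $\pm$ refer to $t=0$. Terms involving them are omitted outside $U$.
\end{convention}

Let $\delta_\lambda(y):=y/\lambda$, and set $I_{t,\lambda}:=\delta_\lambda^*I_t$ and $i_{t,\lambda}:=\delta_\lambda^*i_t$. Choose a cut-off function $\chi$ of $r$ which is $1$ for $r\le\sigma$ and $0$ for $r\ge2\sigma$. Choose a cut-off function $\beta$ of $r/\lambda$ which is $0$ for $r\le\lambda$ and $1$ for $r\ge2\lambda$. Glue the bundle carrying $I_{t,\lambda}$ to $E_0$ along $\{\lambda\le r\le3\sigma\}$ to get a bundle $E_\lambda$. On it define
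\[
A_{t,\lambda}:=\begin{cases}I_{t,\lambda}+\beta b_t&\text{for }r\le\sigma,\\ B_t+\chi i_{t,\lambda}&\text{for }r\ge2\lambda.\end{cases}
\]
The two formulae agree on the overlap. Set $A:=A_{0,\lambda}$ and $e_t:=*(\psi_t\wedge F_{A_{t,\lambda}})$.

We have $b_t=O(r)$ and $i_{t,\lambda}=O(\lambda^2\rho^{-3})$. Also, the horizontal and vertical parts of $I_t-I_0$ have orders $0$ and $-3$. Consequently
\begin{gather}
A_{t,\lambda}-I_{t,\lambda}=O(\rho)\ \text{ on }U,\qquad A_{t,\lambda}-B_t=O(\lambda^2\rho^{-3})\ \text{ on }\{r\ge\lambda\},\label{Eq_Close}\\
A_{t,\lambda}-A=O(\rho^{-1}),\qquad (A_{t,\lambda}-A)^+=O(1).\label{Eq_At}
\end{gather}

\begin{prop}\label{Prop_Error}
Write $\dot e:=\partial_te_t|_{t=0}$. Then
\[
|e_0|+|\dot e+\mu'(0)\chi\,\delta_\lambda^*v|\lesssim\lambda^2\rho^{-2}\qquad\text{and}\qquad e_t=O(\lambda^2\rho^{-3}).
\]
\end{prop}

\begin{proof}
In this proof types refer to the normal connection at time $t$. Set $R:=F_{I_{t,\lambda}}-\beta\,\pi^*F_{B_t|_P}$. Rescaling Proposition \ref{Prop_DSH}(2) gives
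\begin{equation}\label{Eq_R}
R^{p,q}=O(\lambda^2\rho^{-2-q}).
\end{equation}
We claim that $F_{A_{t,\lambda}}-\beta F_{B_t}-\chi R=O(\lambda^2\rho^{-2})$. For $r\le2\lambda$ the left-hand side is $O(1)$, because $\rd\beta\wedge b_t$ and $\beta[i_{t,\lambda}\wedge b_t]$ are. For $2\lambda\le r\le\sigma$ it equals $[i_{t,\lambda}\wedge b_t]$. For $r\ge\sigma$ it is $O(\lambda^2)$. This proves the claim.

Now wedge with $\psi_t$. We have $\psi_t\wedge F_{B_t}=0$. Since $R^{0,2}$ is anti-self-dual, $(\psi_t^0+\psi_t^1)\wedge R^{0,2}=0$. By Lemma \ref{Lem_Psi} and \eqref{Eq_R}, every remaining term except $\chi\psi_t^0\wedge R^{1,1}$ is $O(\lambda^2\rho^{-2})$. Let $*_t$ be the Hodge operator of the metric on $N$ at time $t$. Proposition \ref{Prop_DSH}(1) and \eqref{Eq_Mu} give
\[
e_t=-\mu(t)\,\chi\,{*}{*_t}\,\delta_\lambda^*v_t+O(\lambda^2\rho^{-2}).
\]
The assertions follow, since $\mu(0)=0$, ${*}{*_0}=1$ and $\delta_\lambda^*v_t=O(\lambda^2\rho^{-3})$.
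\end{proof}

By Lemma \ref{Lem_Gauge}, it is enough to find a small zero of
\[
\Phi(t,\ua):=\bigl(\rd_A^*a,\ *(\psi_t\wedge F_{A_{t,\lambda}+a})+\rd_{A_{t,\lambda}+a}\xi\bigr).
\]
We have $\Phi(0,0)=e_0$. With $L:=L_A$ formed using $\psi_0$, the derivative of $\Phi$ at the origin is
\[
\bL(t,\ua):=L\ua+t\dot e .
\]

\section{Linear estimates}

In this section all the geometry is that of $t=0$, and $D_H$ and $D_V$ are coupled to $I_{0,\lambda}$. Extend $\nabla$ from $U$ to a metric connection on $TY$ and couple it to $A$. By \eqref{Eq_Close}, coupling to $I_{0,\lambda}$ on $U$ instead affects none of the estimates.

Fix a small $\epsilon>0$. Let $\Omega_x\subset\Omega_x'$ be the balls about $x\in Y$ of radii $\epsilon\rho(x)$ and $2\epsilon\rho(x)$, and define
\[
\|f\|_*:=\sup_{x\in Y}\rho(x)^{21/8}\|f\|_{L^8(\Omega_x)}.
\]
Note that $\|f\|_*\lesssim\|\rho^{7/2}f\|_{L^\infty}$.

When $\Omega_x'$ is rescaled to unit size, $L$ is uniformly elliptic with uniformly smooth coefficients. To see this, use local trivialisations of the bundle carrying $I_0$ if $r(x)\le4\lambda$, and of $E_0$ otherwise. The interior $L^2$ estimate, summed over a cover of bounded multiplicity, gives \eqref{Eq_Int2} below. The interior $L^8$ estimate and the embedding $W^{1,8}\subset L^\infty$ give \eqref{Eq_Int8}.
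\begin{gather}
\|\rho\nabla\ua\|\lesssim\|\rho L\ua\|+\|\ua\|,\label{Eq_Int2}\\
\|\rho^{5/2}\ua\|_{L^\infty}+\|\nabla\ua\|_*\lesssim\|L\ua\|_*+\sup_x\rho(x)^{-1}\|\ua\|_{L^2(\Omega_x')}.\label{Eq_Int8}
\end{gather}

For $\kappa\in K$ put $\iota\kappa:=\lambda^{-1}\delta_\lambda^*\kappa$. On each fibre, $\iota$ is an isometry onto the $L^2$ kernel of $D_V$, and $|\iota\kappa|\lesssim\lambda\rho^{-3}|\kappa|$. Let $\iota^*$ be its fibrewise adjoint, and observe that $\iota^*h$ depends only on $h^-$. To a section $\ua$ over $Y$ we associate
\[
u:=\chi\ua,\qquad s:=\iota^*u\in\Gamma(K),\qquad u^\perp:=u-\iota s,
\]
where $u$ and $u^\perp$ are regarded as sections over $N$. We also set $\|\ua\|_L:=\|L\ua\|+\|\ua\|$ and
\[
\cE(\ua):=|\nabla_H\ua|+|\nabla_V\ua^+|+\rho^{-1}|\ua^+|+\rho|\nabla\ua|+|\ua|.
\]
In particular, $|(\rd_Aa)^{1,1}|\lesssim\cE(\ua)$.

The difference $h:=(D_H+D_V)u-\chi L\ua$ satisfies
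\begin{equation}\label{Eq_h}
|h|\lesssim\rho|\nabla\ua|+|\ua|\qquad\text{and}\qquad|h^-|\lesssim\rho\,\cE(\ua).
\end{equation}
Indeed, by \eqref{Eq_Close} and our choice of $g$, $h$ equals $-\chi*(\zeta\wedge\rd_Aa)$ up to terms bounded by $c\rho|\ua|$, where $\zeta:=\psi_0-\psi_0^0$. Lemma \ref{Lem_Psi} gives $|\zeta|\lesssim r$ and $|\zeta^{\rm odd}|\lesssim r^2$, so \eqref{Eq_h} follows from \eqref{Eq_Parity}.

\subsection{The Weitzenb\"ock estimate}

\begin{prop}\label{Prop_W}
We have
\[
\|\cE(\ua)\|+\|\rho^{-5/6}u^\perp\|+\sup_x\rho(x)^{-1}\|\ua\|_{L^2(\Omega_x')}\lesssim\|\ua\|_L.
\]
\end{prop}

\begin{proof}
Let $\mathcal R$ be the curvature of $S\otimes\fg_E$ over $N$. Then
\begin{align*}
(D_H+D_V)^2=\nabla_H^*\nabla_H+D_V^2&+\sum_{i,\mu}\gamma(e^i)\gamma(e^\mu)F_{I_{0,\lambda}}(e_i,e_\mu)\\
&+\sum_{i<j}\gamma(e^i)\gamma(e^j)\bigl(\mathcal R(e_i,e_j)-\nabla_{\Tor(e_i,e_j)}\bigr).
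\end{align*}
By \eqref{Eq_R}, $\mathcal R(e_i,e_j)$ is bounded and the first sum has size at most $c\rho^{-1}$. \emph{The first sum interchanges $S^+$ and $S^-$}, so pairing with $u$ gives
\[
\|\nabla_Hu\|^2+\|D_Vu\|^2\le\|(D_H+D_V)u\|^2+c\|u\|\bigl(\|u^+/\rho\|+\|u\|+\|\rho\nabla u\|\bigr).
\]
Applying \eqref{Eq_W4} on each fibre gives $\|u^+/\rho\|\le\|\nabla_Vu^+\|\le\|D_Vu\|$, so this term can be absorbed. Using \eqref{Eq_h} and \eqref{Eq_Int2} we arrive at
\[
\|\nabla_Hu\|+\|D_Vu\|+\|\nabla_Vu^+\|+\|u^+/\rho\|\lesssim\|\ua\|_L.
\]
Together with \eqref{Eq_Int2}, this bounds $\|\cE(\ua)\|$. Proposition \ref{Prop_Fibre}, rescaled, gives $\|\rho^{-5/6}u^\perp\|\lesssim\|\rho^{1/6}D_Vu\|\lesssim\|\ua\|_L$.

It remains to bound the supremum. We may assume that $\Omega_x'\subset\{r\le\sigma\}$, since otherwise $\rho(x)\gtrsim1$. The function $n(p):=\|u\|_{L^2(N_p)}$ on $P$ satisfies $\|\rd n\|\le\|\nabla_Hu\|$, and $\pi(\Omega_x')$ has volume at most $c\rho(x)^3$. H\"older's inequality and the embedding $W^{1,2}(P)\subset L^6(P)$ give
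\[
\|\ua\|_{L^2(\Omega_x')}\le\|n\|_{L^2(\pi(\Omega_x'))}\lesssim\rho(x)\|n\|_{L^6(P)}\lesssim\rho(x)\|\ua\|_L.\qedhere
\]
\end{proof}

\subsection{Comparison with $\fD$ and $L_B$}

\begin{prop}\label{Prop_Compare}
We have
\begin{gather}
\|\fD s-\iota^*(\chi L\ua)\|\lesssim\lambda^{5/6}\|\ua\|_L,\label{Eq_Inner}\\
\|\ua\|\lesssim\|\rho L\ua\|+\|s\|+\lambda^{5/6}\|\ua\|_L.\label{Eq_Outer}
\end{gather}
\end{prop}

\begin{proof}
Integration by parts gives $\iota^*D_Vu=0$. Since $D_H$ commutes with dilations, Proposition \ref{Prop_Lin} gives $\iota^*D_H\iota=\fD$. Therefore
\[
\fD s-\iota^*(\chi L\ua)=\iota^*h-\iota^*D_Hu^\perp .
\]
Let $\kappa$ be a member of a fixed local frame of $K$. On every fibre $u^\perp$ is orthogonal to $\gamma(e^i)\iota\kappa$. Differentiating this relation horizontally gives
\[
\langle D_Hu^\perp,\iota\kappa\rangle_{L^2(N_p)}=\langle u^\perp,D_H\iota\kappa\rangle_{L^2(N_p)}.
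\]
By Proposition \ref{Prop_Decay}, $|D_H\iota\kappa|\lesssim\lambda\rho^{-3}$. Thus, at $p\in P$,
\[
|\fD s-\iota^*(\chi L\ua)|\lesssim\int_{N_p}\lambda\rho^{-3}(|h^-|+|u^\perp|)\lesssim\lambda^{5/6}\bigl\|\rho^{-5/6}(|h^-|+|u^\perp|)\bigr\|_{L^2(N_p)}.
\]
Now \eqref{Eq_Inner} follows from \eqref{Eq_h} and Proposition \ref{Prop_W}.

For \eqref{Eq_Outer}, regard $\beta\ua$ as a section of $S\otimes\fg_{E_0}$. By Lemma \ref{Lem_Gauge} we can solve $L_Bw=\beta\ua$. Hardy's inequality in the normal directions gives $\|w/r\|\lesssim\|w\|_{W^{1,2}}\lesssim\|\beta\ua\|$. Since $\|\beta\ua\|^2=\langle w,L_B(\beta\ua)\rangle$, it follows that
\[
\|\beta\ua\|\lesssim\|rL_B(\beta\ua)\|.
\]
By \eqref{Eq_Close}, the functions $1-\beta$, $r|\rd\beta|$ and $r\beta|A-B|$ are all at most $c(\lambda/\rho)^2$. Hence
\[
\|\ua\|\lesssim\|\rho L\ua\|+\|(\lambda/\rho)^2\ua\|.
\]
Write $\ua=\iota s+u^\perp+(1-\chi)\ua$. The last norm is then at most $\|s\|+\lambda^{5/6}\|\rho^{-5/6}u^\perp\|+c\lambda^2\|\ua\|$, and Proposition \ref{Prop_W} finishes the proof.
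\end{proof}

\subsection{Inverting $\bL$}

Let $\fX$ be the space of pairs $z=(t,\ua)\in\R\times W^{1,8}$ with $\langle s,v\rangle_{L^2(P)}=0$. Let $\fY$ be $L^8$ with the norm
\[
\|f\|_\fY:=\|f^-\|+\|\rho f\|+\lambda^{1/6}\bigl(\|f\|+\|f\|_*\bigr).
\]
For fixed $\lambda$ this is equivalent to the usual norm. Put $\|z\|_\fX:=\|\bL z\|_\fY$.

\begin{prop}\label{Prop_Inverse}
The operator $\bL\colon\fX\to\fY$ is an isomorphism. If $\|z\|_\fX\le1$, then
\begin{gather}
\lambda|t|+\|\ua\|+\|\rho\nabla\ua\|+\|s\|_{W^{1,2}}\lesssim1,\label{Eq_X1}\\
\|\cE(\ua)\|+\|\rho^{5/2}\ua\|_{L^\infty}+\|\nabla\ua\|_*\lesssim\lambda^{-1/6},\label{Eq_X2}\\
\|\ua\|_{L^4}\lesssim\lambda^{-1}.\label{Eq_X3}
\end{gather}
\end{prop}

\begin{proof}
Write $f=L\ua+t\dot e$. Proposition \ref{Prop_Error} gives $\|\dot e\|+\|\dot e\|_*\lesssim\lambda$ and
\[
|\iota^*(\chi\dot e)+\mu'(0)\lambda v|\lesssim\int_{\R^4}\lambda^3\rho^{-5}\lesssim\lambda^2 .
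\]
The operator $\fD$ is self-adjoint and elliptic with kernel $\R v$. Since $s\perp v$ and $\mu'(0)\neq0$, \eqref{Eq_Inner} implies
\[
\|s\|_{W^{1,2}}+\lambda|t|\lesssim\|\fD s-\mu'(0)\lambda tv\|\lesssim\|f^-\|+\lambda^2|t|+\lambda^{5/6}\|\ua\|_L.
\]
Combine this with \eqref{Eq_Outer} and with $\|\ua\|_L\lesssim\|f\|+\lambda|t|+\|\ua\|$. The result is
\[
\|s\|_{W^{1,2}}+\lambda|t|+\|\ua\|\lesssim\|f^-\|+\|\rho f\|+\lambda^{5/6}\bigl(\|f\|+\lambda|t|+\|\ua\|\bigr).
\]
The last two terms can be absorbed. With \eqref{Eq_Int2} this proves \eqref{Eq_X1}, and it shows that $\bL$ is injective. The operator $L$ has index zero, and we have added one variable and one constraint. So $\bL$ has index zero and is an isomorphism.

We now know that $\|\ua\|_L+\|L\ua\|_*\lesssim\lambda^{-1/6}$. Hence \eqref{Eq_X2} follows from Proposition \ref{Prop_W} and \eqref{Eq_Int8}.

Finally, $|u|^2\le|\iota s|^2+2|u||u^\perp|$ pointwise, and $\|\lambda\rho^{-3}\|_{L^4(\R^4)}\lesssim\lambda^{-1}$. Using $W^{1,2}(P)\subset L^4(P)$ and $\rho\ge\lambda$, we get
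\[
\|u\|_{L^4}^2\lesssim\lambda^{-2}\|s\|_{L^4}^2+\|\rho^{5/6}u\|_{L^\infty}\|\rho^{-5/6}u^\perp\|\lesssim\lambda^{-2}+\lambda^{-5/3-1/6}\lambda^{-1/6}=2\lambda^{-2}.
\]
The remaining part $(1-\chi)\ua$ is controlled by \eqref{Eq_X2}. This proves \eqref{Eq_X3}.
\end{proof}

\section{Quadratic estimate}

\begin{prop}\label{Prop_Quadratic}
If $\|z\|_\fX\le\lambda^{11/6}$, then $\|\rd^2\Phi_z(z_1,z_2)\|_\fY\lesssim\lambda^{-11/6}\|z_1\|_\fX\|z_2\|_\fX$.
\end{prop}

\begin{proof}
By \eqref{Eq_X1}, $|t|\lesssim\lambda^{5/6}$, so $\Phi$ is defined near $z$. Write $\Phi(t,\ua)=e_t+L_t\ua+\frac12Q_t(\ua,\ua)$, where
\begin{align*}
Q_t(\ua_1,\ua_2)&:=*(\psi_t\wedge[a_1\wedge a_2])+[a_1,\xi_2]+[a_2,\xi_1],\\
L_t\ua&:=\bigl(\rd_A^*a,\ \rd_A\xi+*(\psi_t\wedge\rd_Aa)\bigr)+Q_t(A_{t,\lambda}-A,\ua).
\end{align*}
For every $t$ the form $\psi_t$ is even along $P$, so $\psi_t^{\rm odd}=O(r)$. Thus \eqref{Eq_Parity} shows that, for $k\le2$, the expression $q:=(\partial_t^kQ_t)(\ua_1,\ua_2)$ obeys
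\begin{equation}\label{Eq_Null}
|q|\lesssim|\ua_1||\ua_2|\qquad\text{and}\qquad|q^-|\lesssim|\ua_1^+||\ua_2|+|\ua_1||\ua_2^+|+\rho|\ua_1||\ua_2|.
\end{equation}
Let $z_j=(t_j,\ua_j)$ have unit norm. We estimate the three terms of $\Phi$ in turn.

\smallskip
\noindent\textbf{Step 1.} \emph{We have $\|q\|_\fY\lesssim\lambda^{-11/6}$.}

By \eqref{Eq_X2}, $\|\rho\ua_j\|_{L^\infty}\lesssim\lambda^{-3/2-1/6}=\lambda^{-5/3}$. Hence \eqref{Eq_Null} and Proposition \ref{Prop_Inverse} give
\begin{align*}
\|q^-\|+\|\rho q\|&\lesssim\|\rho\ua_1\|_{L^\infty}\|\cE(\ua_2)\|+\|\rho\ua_2\|_{L^\infty}\|\cE(\ua_1)\|\lesssim\lambda^{-11/6},\\
\|q\|+\|q\|_*&\lesssim\|\ua_1\|_{L^4}\|\ua_2\|_{L^4}+\|\rho\ua_1\|_{L^\infty}\|\rho^{5/2}\ua_2\|_{L^\infty}\lesssim\lambda^{-2}.
\end{align*}
The second line enters $\|q\|_\fY$ with the factor $\lambda^{1/6}$.

\smallskip
\noindent\textbf{Step 2.} \emph{For $k=1,2$, the section $\ell:=(\partial_t^kL_t)\ua_1$ satisfies $\|\ell\|_\fY\lesssim\lambda^{-5/6}$.}

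From \eqref{Eq_Parity}, \eqref{Eq_At} and \eqref{Eq_Null} we get
\[
|\ell|\lesssim|\nabla\ua_1|+\rho^{-1}|\ua_1|\qquad\text{and}\qquad|\ell^-|+\rho|\ell|\lesssim\cE(\ua_1).
\]
So \eqref{Eq_X1} gives $\|\ell\|\lesssim\lambda^{-1}$, and \eqref{Eq_X2} gives $\|\ell^-\|+\|\rho\ell\|+\|\ell\|_*\lesssim\lambda^{-1/6}$.

\smallskip
\noindent\textbf{Step 3.} \emph{Completion of the proof.}

Proposition \ref{Prop_Error} gives $\|\partial_t^2e_t\|_\fY\lesssim\lambda$. With dots denoting $t$--derivatives,
\begin{align*}
\rd^2\Phi_z(z_1,z_2)={}&Q_t(\ua_1,\ua_2)+t_1\bigl(\dot L_t\ua_2+\dot Q_t(\ua,\ua_2)\bigr)+t_2\bigl(\dot L_t\ua_1+\dot Q_t(\ua,\ua_1)\bigr)\\
&+t_1t_2\bigl(\ddot e_t+\ddot L_t\ua+\tfrac12\ddot Q_t(\ua,\ua)\bigr).
\end{align*}
Since $|t_j|\lesssim\lambda^{-1}$ and $\|z\|_\fX\le\lambda^{11/6}$, the norm of this is at most a constant times
\[
\lambda^{-11/6}+\lambda^{-1}(\lambda^{-5/6}+1)+\lambda^{-2}\lambda\lesssim\lambda^{-11/6}.\qedhere
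\]
\end{proof}

\section{Conclusion of the proof of Theorem \ref{Thm_A}}

By Proposition \ref{Prop_Quadratic} there is an $\epsilon_0\in(0,1]$, independent of $\lambda$, such that the derivative of
\[
z\mapsto z-\bL^{-1}\Phi(z)
\]
has norm at most $\frac12$ on the ball $\|z\|_\fX\le\epsilon_0\lambda^{11/6}$. By Proposition \ref{Prop_Error} this map moves the origin by
\[
\|e_0\|_\fY\lesssim\lambda^2|\log\lambda|^{1/2},
\]
which is much smaller than the radius. It is therefore a contraction of the ball. So $\Phi$ has exactly one zero $z_\lambda=(t(\lambda),\ua_\lambda)$ in the ball, and $\|z_\lambda\|_\fX\lesssim\lambda^2|\log\lambda|^{1/2}$. Proposition \ref{Prop_Inverse} gives
\begin{equation}\label{Eq_Final}
|t(\lambda)|\lesssim\lambda|\log\lambda|^{1/2}\qquad\text{and}\qquad\|\rho\ua_\lambda\|_{L^\infty}\lesssim\lambda^{1/3}|\log\lambda|^{1/2}.
\end{equation}
The equation $\Phi=0$ is semilinear and elliptic in $\ua$, so $\ua_\lambda$ is smooth. By Lemma \ref{Lem_Gauge}, $A_\lambda:=A_{t(\lambda),\lambda}+a_\lambda$ is a $G_2$--instanton for $\phi_{t(\lambda)}$.

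The $E_\lambda$ form a smooth bundle over $Y\times(0,\Lambda]$, so we can identify them all with one bundle $E$. Then $\Phi$ and the constraint defining $\fX$ depend smoothly on $\lambda$. Since $\rd\Phi$ is invertible at $z_\lambda$, the implicit function theorem extends $z_\lambda$ to a smooth branch of zeros for nearby parameters. The norms $\|\cdot\|_\fY$ for nearby parameters are uniformly equivalent, and $z_\lambda$ lies far inside its ball. Hence the branch stays in the balls where uniqueness holds. It follows that $t$ is smooth on $(0,\Lambda]$. By \eqref{Eq_Final} it extends continuously with $t(0)=0$.

On compact subsets of $Y\setminus P$, the connections $A_{t(\lambda),\lambda}$ converge smoothly to $B$. Their blow-ups at $x\in P$ at scale $\lambda$ converge in $C^\infty_{\rm loc}$ to the pullback of $\fI(x)$, which is a $G_2$--instanton on $T_xY$. In both situations \eqref{Eq_Final} shows that the correction, rescaled in the second case, tends to zero uniformly. It solves a semilinear elliptic equation whose coefficients converge smoothly and whose inhomogeneous term tends to zero smoothly. By interior estimates it tends to zero in $C^\infty_{\rm loc}$.

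Finally, push $A_\lambda$ forward by $f_{t(\lambda)}$ to return to the original family $(\phi_t)$. These diffeomorphisms are isotopic to the identity and converge to it. So the bundle is unchanged up to isomorphism, and the convergence statements hold with $x_\lambda:=f_{t(\lambda)}(x)$. \qed

\end{document}
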